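\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\Ra}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmspecial}{Theorem}
\renewcommand{\thethmspecial}{\Alph{thmspecial}}
\numberwithin{equation}{subsection}

\begin{document}
\baselineskip14pt

\title[Chaos on DR spaces without Fourier inversion]{Chaos of the heat semigroup on the Damek-Ricci spaces without Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sarkar determined the shifts for which the heat semigroup of a Damek-Ricci space is chaotic, or subspace-chaotic, on a Lorentz space. We give a short proof of his theorems, with all the endpoint cases. It needs no Fourier inversion formula, no $\mathrm c$-function and no estimate for the Poisson transform. Their place is taken by one observation: the Dirichlet heat kernel of a ball, with its pole at the centre, is a sum of spherical functions with nonnegative coefficients, and the sum of these coefficients stays bounded as the ball grows.
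\end{abstract}
\maketitle

\section{Introduction and statements of the results}

The starting point of this note is the paper \cite{Sa} of Sarkar. Ji and Weber \cite{JW} had found that a suitably shifted heat semigroup of a symmetric space of noncompact type is subspace-chaotic on $L^p$ for $2<p<\infty$. Sarkar proved that on a Damek-Ricci space it is chaotic on all of $L^p$, and found the exact range of shifts and of Lorentz spaces where this happens. His proof uses a restriction theorem and an inversion formula for the Helgason-type Fourier transform. Two questions suggest themselves. (1) Is Fourier analysis on the space needed at all? (2) Can one argument handle all the Lorentz spaces together with $L^\infty$? We shall see that the answers are no and yes.

A Damek-Ricci (DR) space $S$ is a solvable Lie group with a left invariant metric which makes it a harmonic manifold (\cite{DR, DR2}). We write $-\Delta$ for its Laplace-Beltrami operator and $Q=2\rho$ for its homogeneous dimension. For $c\in\R$ and $1\le p\le\infty$ we put
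\[T_t=e^{-t(\Delta-c)},\qquad c_p=4\rho^2/pp',\]
where $p'$ is the conjugate exponent. Thus $c_1=c_\infty=0$ and $c_2=\rho^2$. For a semigroup $T_t$ of bounded operators on a complex Banach space $X$ we use the following terms.
\begin{enumerate}
\item[(i)] $T_t$ is \emph{hypercyclic} if some orbit $\{T_tv\mid t\ge0\}$ is dense in $X$.
\item[(ii)] A vector $v$ is \emph{periodic} if $T_\tau v=v$ for some $\tau>0$.
\item[(iii)] $T_t$ is \emph{chaotic} if it is hypercyclic and the periodic vectors are dense.
\item[(iv)] $T_t$ is \emph{subspace-chaotic} if it is chaotic on some nonzero closed invariant subspace.
\end{enumerate}
Whenever we prove chaos we also check strong continuity. The negative assertions do not assume it. The two theorems below are the main results of \cite{Sa}.

\begin{thmspecial}\label{A} Let $c\in\R$.
\begin{enumerate}
\item[(i)] Let $2<p<\infty$ and $1\le q<\infty$. Then $T_t$ is chaotic on $L^{p,q}(S)$ exactly when $c>c_p$.
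\item[(ii)] Let $2<p\le\infty$. Then $T_t$ is never chaotic on $L^{p,\infty}(S)$, and it is subspace-chaotic there exactly when $c>c_p$.
\item[(iii)] Let $2<p<\infty$ and $1\le q\le\infty$, or let $p=q=\infty$. If $c\le c_p$, then $T_t$ is neither hypercyclic nor subspace-chaotic on $L^{p,q}(S)$.
\end{enumerate}
\end{thmspecial}

Here $L^{\infty,\infty}=L^\infty$, and the threshold for this space is $c_\infty=0$. The second theorem shows that $p>2$ is necessary.

\begin{thmspecial}\label{B} Let $c\in\R$.
\begin{enumerate}
\item[(i)] Let $1<q\le\infty$. Then $T_t$ is neither chaotic nor subspace-chaotic on $L^{2,q}(S)$, and for $c\le\rho^2$ it is not hypercyclic there.
\item[(ii)] On $L^1(S)$, on $L^{2,1}(S)$, and on $L^{p,q}(S)$ with $1<p<2$ and $1\le q\le\infty$, the semigroup $T_t$ is neither hypercyclic nor subspace-chaotic.
\end{enumerate}
\end{thmspecial}

Like the earlier proofs, ours obtains chaos from a large supply of eigenvectors, a method due to Godefroy and Shapiro \cite{GS} and to Desch, Schappacher and Webb \cite{DSW}. The difficulty is to show that the eigenvectors span a dense subspace. After \cite{Sa} and its higher rank version \cite{PS}, the simplest treatments we know are those of Ray and Sarkar \cite{RS} and of Biswas and Sarkar \cite{BS}. They concern general multipliers on $L^p$, on symmetric spaces and on harmonic manifolds respectively; for $p\le2$ see also \cite{Br}. We follow \cite{RS}, and the case of $C_0(S)$ in \cite{Sa}, in using translates of spherical functions and analytic continuation in the parameter. In \cite{RS} the density then comes from the inversion theorem of Stanton and Tomas, while \cite{BS} is built on the Fourier transform and inversion formula of \cite{BKP}.

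Our contribution is to replace this theory by Lemma~\ref{key}, whose proof takes a few lines. Exhaustion by regular eigenvalue problems is an old device of Sturm-Liouville theory, going back to Weyl and used by Levinson \cite{Le} to prove the expansion theorem. The point here is that the limiting spectral measure need not be constructed, still less computed. A bound on the mass of the approximations is enough, and the heat kernel supplies it.

The rest of the proof shortens as well. One Gronwall estimate gives all the decay of spherical functions that we need, so the Harish-Chandra expansion does not appear. One application of the Riesz representation theorem treats the Lorentz spaces, the weak $L^p$ spaces and $L^\infty$ together. Strong continuity follows from the density of eigenvectors, without a maximal inequality. What we take as known about $S$ is its basic geometry, listed as (G1) and (G2), and the textbook properties (H1) and (H2) of Riemannian heat kernels.

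Section 2 fixes the notation and recalls a criterion for chaos. Section 3 proves the required facts about DR spaces, and section 4 deduces the theorems. Section 5 recovers the main result of \cite{Sa} on periodic points.

\section{Notation and Preliminaries}

\subsection{Generalities}
The letter $C$ stands for a positive constant which may vary from line to line, and $|E|$ for the measure of a set $E$. The spaces of continuous functions with compact support, and vanishing at infinity, are $C_c(S)$ and $C_0(S)$. We put $\eta_p=(1-2/p)\rho$, so that
\[\rho-\eta_p=Q/p,\qquad \rho^2-\eta_p^2=c_p.\]
For $2<p\le\infty$ let $S_p^\circ=\{\lambda\in\C\mid |\Im\lambda|<\eta_p\}$.

\subsection{Lorentz spaces}
By $L^{p,q}$ we always mean a space with $1<p<\infty$ and $1\le q\le\infty$, or one of $L^{1,1}=L^1$ and $L^{\infty,\infty}=L^\infty$. For $1<p<\infty$ we use the norm
\[\|f\|_{p,q}=\Big\|s^{1/p-1}\sup_{|E|=s}\int_E|f|\Big\|_{L^q((0,\infty),\,ds/s)}.\]
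We need the following standard properties (see \cite{BeS}).
\begin{enumerate}
\item[(i)] Minkowski's integral inequality holds. Multiplying the distribution function of $f$ by $\kappa$ multiplies $\|f\|_{p,q}$ by $\kappa^{1/p}$.
\item[(ii)] $\int|fg|\le C\|f\|_{p,q}\|g\|_{p',q'}$. In particular $\int_E|f|\le C|E|^{1/p'}\|f\|_{p,q}$.
\item[(iii)] $C_c(S)$ is dense in $L^{p,q}(S)$ if $q<\infty$, while $L^{p,\infty}(S)$ is not separable.
\end{enumerate}

\subsection{Chaos and hypercyclicity}
The next criterion and its proof are known for single operators; see \cite[Section 5]{GMM} and \cite[Section 2]{BGLP}.

\begin{lemma}\label{criterion}
Let $T_t$ be a semigroup of bounded operators on a separable Banach space. Suppose that the periodic vectors are dense, and that so are the vectors $f$ with $T_tf\to0$ as $t\to\infty$. Then $T_t$ is chaotic.
\end{lemma}
\begin{proof}
Let $U,V$ be nonempty open sets. Choose $v\in V$ with a period $\tau>0$, and $f\in U-v$ with $T_tf\to0$. Then $v+f\in U$, and $T_{k\tau}(v+f)=v+T_{k\tau}f\in V$ for large integers $k$. So the open set $\bigcup_tT_t^{-1}V$ is dense. Let $V$ run through a countable base. By Baire's theorem these sets have a common point, and its orbit is dense.
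\end{proof}

\section{Damek-Ricci Spaces}

\subsection{DR spaces and spherical functions}
Let $N$ be an $H$-type group of dimension $m+l$ with centre of dimension $l$. Then $S=NA$ is its extension by the group $\{a_s\mid s\in\R\}$ of nonisotropic dilations, and $Q=m/2+l$. We write $A(na_s)=s$, $|x|=d(x,e)$, $B_R=\{x\mid |x|<R\}$ and $\ell_yf(x)=f(y^{-1}x)$. A function of $|x|$ is called radial and is also regarded as a function of $r=|x|$. The radialization $\Ra f(x)$ is the mean of $f$ over the sphere of radius $|x|$ about $e$. The following facts are basic (see \cite{DR, DR2, ADY}).
\begin{enumerate}
\item[(G1)] The Riemannian volume is the left Haar measure $e^{-Qs}dn\,ds$, and $-\Delta$ acts on functions of $s$ as $\partial_s^2-Q\partial_s$. Hence
\[\int_Sf(xy)\,dx=e^{QA(y)}\int_Sf(x)\,dx,\qquad \Delta e^{(\rho+i\lambda)A}=(\lambda^2+\rho^2)e^{(\rho+i\lambda)A}.\]
\item[(G2)] Geodesic polar coordinates about $e$ are global. In them the volume is $J(r)\,dr\,d\omega$, where $d\omega$ is the normalized measure of the unit sphere and
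\[J(r)=C\sinh^{m+l}(r/2)\cosh^l(r/2).\]
The operator $\Ra$ preserves smoothness and commutes with $\Delta$, and $\Delta\phi=-J^{-1}(J\phi')'$ for radial $\phi$.
\end{enumerate}
For $r\ge1$ we thus have $J'/J=Q+O(e^{-r})$ and $|B_r|\asymp J(r)\asymp e^{Qr}$. For $\beta>0$ the set $\{x\mid e^{-\beta|x|}>\alpha\}$ has measure at most $C\alpha^{-Q/\beta}$, and it is empty if $\alpha\ge1$. Therefore
\begin{equation}\label{weight}
e^{-\beta|\cdot|}\in L^{p,q}(S)\ \text{ if }\beta>Q/p,\qquad e^{-Q|\cdot|/p}\in L^{p,\infty}(S).
\end{equation}

For $\lambda\in\C$ the spherical function is
\[\phi_\lambda=\Ra\big(e^{(\rho+i\lambda)A}\big).\]
It is entire in $\lambda$, and satisfies $\phi_\lambda(e)=1$ and $\Delta\phi_\lambda=(\lambda^2+\rho^2)\phi_\lambda$. The definition also shows that
\begin{equation}\label{positive}
\phi_\lambda>0\ \text{ for }\lambda\in i\R,\qquad |\phi_\lambda|\le\phi_0\ \text{ for }\lambda\in\R.
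\end{equation}
Since $J$ increases, a smooth radial solution of $\Delta\phi=z\phi$ satisfies $|\phi'(r)|\le|z|\int_0^r|\phi|$. By Gronwall's inequality it is determined by its value at $e$. Hence, on $S$ or on a ball $B_R$,
\begin{equation}\label{mean}
\Delta u=(\lambda^2+\rho^2)u\quad\Longrightarrow\quad\Ra u=u(e)\phi_\lambda.
\end{equation}

\begin{lemma}\label{decay}
{\rm(a)} If $\lambda\ne0$, then $|\phi_\lambda(x)|\le C_\lambda e^{(|\Im\lambda|-\rho)|x|}$.

{\rm(b)} If $\eta>0$, then $|\phi_\lambda(x)|\le C_\eta e^{(\eta-\rho)|x|}$ for all $\lambda$ with $|\Im\lambda|\le\eta$.
\end{lemma}
\begin{proof}
Put $\psi_\pm=\phi_\lambda'+(\rho\pm i\lambda)\phi_\lambda$. As $\lambda\neq0$, both $\phi_\lambda$ and $\phi_\lambda'$ are linear combinations of $\psi_+$ and $\psi_-$. The radial equation reads
\[\psi_\pm'=-(\rho\mp i\lambda)\psi_\pm-(J'/J-Q)\phi_\lambda'.\]
So $W=|\psi_+|^2+|\psi_-|^2$ satisfies $W'\le(2|\Im\lambda|-2\rho+C_\lambda e^{-r})W$ for $r\ge1$. Integration gives (a). Part (b) follows, because the definition of $\phi_\lambda$ gives $|\phi_\lambda|\le\phi_{i\eta}+\phi_{-i\eta}$ for $|\Im\lambda|\le\eta$.
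\end{proof}

\subsection{Heat kernel and the semigroup $T_t$}
The heat kernel of $S$ is smooth, positive, symmetric and left invariant. If $h_t$ is the kernel with pole at $e$, then
\[e^{-t\Delta}f(x)=\int_Sf(xy)h_t(y)\,dy=\int_Sf(y)\,\ell_yh_t(x)\,dy.\]
The next two facts hold on every complete manifold whose Ricci curvature is bounded below, with an exhaustion by smooth domains in place of the balls (see \cite{Do}, \cite[Chapters VII, VIII]{Ch}, \cite{Gr}). They apply to $S$ because it is homogeneous. The first is the usual construction of the heat kernel.
\begin{enumerate}
\item[(H1)] Let $(u_j)$ be a real orthonormal basis of $L^2(B_R)$ consisting of Dirichlet eigenfunctions, with $\Delta u_j=z_ju_j$. The Dirichlet heat kernel
\[h_t^R(x)=\sum_je^{-tz_j}u_j(e)u_j(x),\qquad x\in B_R,\]
increases pointwise to $h_t(x)$ as $R\to\infty$.
\item[(H2)] For $f\in L^1+L^\infty$, the function $e^{-t\Delta}f$ is a smooth solution of the heat equation for $t>0$. If $f$ is bounded and continuous, it is the unique bounded solution which extends continuously to $t=0$ with value $f$.
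\end{enumerate}
By Lemma~\ref{decay}(b), $\phi_\lambda$ is bounded when $|\Im\lambda|\le\rho$. So (H2) gives
\begin{equation}\label{eigen}
e^{-t\Delta}\ell_y\phi_\lambda=e^{-t(\lambda^2+\rho^2)}\ell_y\phi_\lambda,\qquad y\in S,\ |\Im\lambda|\le\rho.
\end{equation}

The following lemma is our substitute for the inversion formula.

\begin{lemma}\label{key}
Fix $t>0$. Then $h_t$ is the pointwise limit on $S$, as $R\to\infty$, of functions of the form
\[H_R=\sum_jb_j\phi_{\lambda_j},\qquad\lambda_j\in\R,\quad b_j\ge0,\quad\sum_jb_j\le h_t(e).\]
In particular $h_t$ is radial, and $|H_R|\le h_t(e)\phi_0$ on all of $S$.
\end{lemma}
\begin{proof}
The operator $\Ra$ is an orthogonal projection in $L^2(B_R)$ which preserves each Dirichlet eigenspace. So we can choose the basis in (H1) with $\Ra u_j=u_j$ or $\Ra u_j=0$ for every $j$. In the second case $u_j(e)=0$, and we discard the term. In the first case (\ref{mean}) gives $u_j=u_j(e)\phi_{\lambda_j}$, where $\lambda_j^2=z_j-\rho^2$ is real. Then $\phi_{\lambda_j}$ vanishes on $\partial B_R$, so $\lambda_j$ is real by (\ref{positive}).

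Put $b_j=e^{-tz_j}u_j(e)^2$. Then $\sum_jb_j=h_t^R(e)\le h_t(e)$. By (\ref{positive}) the series $H_R$ converges on all of $S$, and on $B_R$ it equals $h_t^R$.
\end{proof}

\begin{proposition}\label{dense}
Let $2<p\le\infty$, and let $X$ be the closure of $C_c(S)$ in $L^{p,q}(S)$. Suppose that $\Lambda\subset S_p^\circ$ has a limit point $\lambda_0\in S_p^\circ$. Then the functions $\ell_y\phi_\lambda$ with $y\in S$ and $\lambda\in\Lambda$ lie in $X$ and span a dense subspace of it.
\end{proposition}
\begin{proof}
Take $|\Im\lambda_0|<\eta<\eta_p$ and put $w(x)=e^{(\eta-\rho)|x|}$. By (\ref{weight}), multiplication by $w$ is a bounded map from $C_0(S)$ into $X$. By Lemma~\ref{decay}(b) and the triangle inequality, $\ell_y\phi_\lambda\in wC_0(S)$ whenever $|\Im\lambda|<\eta$. Since $\eta$ may be taken arbitrarily close to $\eta_p$, the first assertion follows.

Let $\Phi\in X^*$ annihilate the given functions. By the Riesz representation theorem there is a finite complex measure $\nu$ on $S$ such that
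\[\Phi(f)=\int_S\frac fw\,d\nu,\qquad f\in wC_0(S).\]
Fix $y\in S$. By Lemma~\ref{decay}(b), the function $\lambda\mapsto\Phi(\ell_y\phi_\lambda)$ is holomorphic in the strip $|\Im\lambda|<\eta$. Its zeros accumulate at $\lambda_0$, so it vanishes identically, and in particular on $\R$. Since $\ell_y\phi_0/w\in C_0(S)$, Lemma~\ref{key} and dominated convergence give first $\Phi(\ell_yH_R)=0$ and then
\[\Phi(\ell_yh_t)=0,\qquad y\in S,\ t>0.\]
Now let $g\in C_c(S)$. Then $|g|\le C\phi_0$, so (\ref{eigen}) gives $e^{-t\Delta}|g|\le C\phi_0$ for all $t>0$. This bound justifies the passage to the limit and the use of Fubini's theorem in
\[\Phi(g)=\lim_{t\to0}\Phi(e^{-t\Delta}g)=\lim_{t\to0}\int_Sg(y)\,\Phi(\ell_yh_t)\,dy=0.\]
Hence $\Phi=0$, and the Hahn-Banach theorem completes the proof.
\end{proof}

\subsection{Herz's bound}
The next estimate is Herz's majorization for the heat kernel. Its proof by right translations is the known one (compare \cite[Section 3.2]{Sa}).

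\begin{lemma}\label{norm}
On every $L^{p,q}(S)$ we have $\|T_t\|\le e^{(c-c_p)t}$, and $t\mapsto T_t$ is norm continuous on $(0,\infty)$.
\end{lemma}
\begin{proof}
By (G1), $\|f(\cdot\,y)\|_{p,q}=e^{QA(y)/p}\|f\|_{p,q}$. Minkowski's inequality, the radiality of $h_t$ and (\ref{eigen}) give
\[\|e^{-t\Delta}\|\le\int_Sh_t\,e^{QA/p}=\int_Sh_t\,\phi_{i\eta_p}=e^{-c_pt}.\]
In the same way $\|e^{-t\Delta}-e^{-s\Delta}\|\le\int_S|h_t-h_s|e^{QA/p}$. As $s\to t>0$, the positive functions $h_se^{QA/p}$ converge pointwise to $h_te^{QA/p}$, and their integrals converge to its integral. So the last bound tends to $0$ by Scheff\'e's lemma.
\end{proof}

\subsection{Point spectrum of $\Delta$}
The last lemma is needed only for Theorem~\ref{B}. It rests on a differential inequality of the kind familiar from $L^2$ Liouville theorems.

\begin{lemma}\label{real}
Let $p\le2$. If a nonzero smooth function $u\in L^{p,q}(S)$ satisfies $\Delta u=zu$, then $z$ is real.
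\end{lemma}
\begin{proof}
After a left translation we may assume that $u(e)\ne0$. Put $\phi=\Ra u$ and $I(r)=\int_{B_r}|\phi|^2>0$. Integrating $(J\phi')'=-zJ\phi$ against $1$ and against $\overline\phi$, we obtain
\[J\phi'=-z\int_{B_r}u,\qquad \Im(J\phi'\overline\phi)=-(\Im z)I.\]
Let $r\ge1$. The first identity gives $|J\phi'|\le C|B_r|^{1/p'}\le CJ^{1/2}$. The second then gives
\[|\Im z|\,I\le CJ^{1/2}|\phi|=C(I')^{1/2}.\]
If $\Im z\neq0$, then $(1/I)'$ is bounded above by a negative constant on $[1,\infty)$. This is impossible, since $1/I>0$.
\end{proof}

\section{Proof of Theorem A and Theorem B}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose first that $c\le c_p$. By Lemma~\ref{norm} every orbit is bounded, so no orbit is dense in a nonzero subspace. This proves (iii), and the necessity of $c>c_p$ in (i) and (ii).

Suppose next that $c>c_p$, and let $X$ be the closure of $C_c(S)$ in $L^{p,q}(S)$. This is a separable space. Put $z(\lambda)=\lambda^2+\rho^2-c$. By (\ref{eigen}),
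\[T_t\,\ell_y\phi_\lambda=e^{-tz(\lambda)}\ell_y\phi_\lambda,\qquad y\in S,\ \lambda\in S_p^\circ.\]
These eigenvectors span a dense subspace of $X$ by Proposition~\ref{dense}, and $\|T_t\|$ is locally bounded by Lemma~\ref{norm}. Hence $X$ is invariant and $T_t$ is strongly continuous on $X$.

As $c-\rho^2>-\eta_p^2$, the polynomial $z$ has a zero $\lambda_0\in S_p^\circ$. Since $z$ is an open map, $\lambda_0$ is a limit point of both of the sets
\[\Lambda_0=\{\lambda\in S_p^\circ\mid\Re z(\lambda)>0\},\qquad\Lambda_{\rm Per}=\{\lambda\in S_p^\circ\mid z(\lambda)\in i\Q\}.\]
A finite linear combination of the $\ell_y\phi_\lambda$ with $\lambda\in\Lambda_0$ tends to $0$ under $T_t$. One with $\lambda\in\Lambda_{\rm Per}$ has period $2\pi k$, where $k$ is a common denominator of the numbers $z(\lambda)/i$ involved. By Proposition~\ref{dense} both kinds of combinations are dense in $X$. By Lemma~\ref{criterion}, $T_t$ is chaotic on $X$. If $q<\infty$, then $X=L^{p,q}(S)$, and (i) is proved. If $q=\infty$, then $X$ is the closed subspace required in (ii).

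Finally, for any $c$, every orbit is separable by the continuity in Lemma~\ref{norm}. As $L^{p,\infty}(S)$ is not separable, $T_t$ is not hypercyclic on it. This completes (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $p\le2$, and let $v\in L^{p,q}(S)$ have period $\tau$. By Lemma~\ref{norm} the $\tau$-periodic function $t\mapsto T_tv=T_{t+\tau}v$ is continuous. Its Fourier coefficients
\[v_\omega=\frac1\tau\int_0^\tau e^{i\omega t}\,T_tv\,dt\in L^{p,q}(S),\qquad\omega\in\frac{2\pi}\tau\mathbb Z,\]
satisfy $T_tv_\omega=e^{-i\omega t}v_\omega$. By (H2) they are smooth and $\Delta v_\omega=(c+i\omega)v_\omega$. Lemma~\ref{real} gives $v_\omega=0$ for $\omega\ne0$, so $T_tv=v$ for all $t$. Thus $T_t$ is the identity on any closed subspace in which the periodic vectors are dense. This excludes subspace-chaos, and hence chaos, in both (i) and (ii).

If $c\le\rho^2=c_2$, all orbits in $L^{2,q}(S)$ are bounded by Lemma~\ref{norm}. This completes (i).

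For the spaces in (ii), Lemma~\ref{decay}(a) and (\ref{weight}) show that $\phi_1\in L^{p',q'}(S)$. So $\Phi(f)=\int_Sf\phi_1$ is a nonzero continuous functional on $L^{p,q}(S)$. The symmetry of the heat kernel and (\ref{eigen}) give
\[\Phi(T_tf)=e^{(c-1-\rho^2)t}\Phi(f),\]
where Fubini's theorem applies because $T_t|f|\in L^{p,q}(S)$. Thus $\Phi$ maps each orbit into a ray in $\C$, and no orbit is dense.
\end{proof}

\section{Existence of periodic points of $T_t$}

Let $2<p\le\infty$. In \cite[Section 5]{Sa} a Wiener Tauberian theorem is used to show that $T_t$ has no nonzero periodic point in $L^{p,q}(S)$ when $c<c_p$. This follows at once from Lemma~\ref{norm}, since then $\|T_t\|<1$ for every $t>0$.

As noted in \cite{Sa}, for $c=c_p$ the function $\phi_{i\eta_p}$ is fixed by $T_t$. It lies in $L^{p,\infty}(S)$ by Lemma~\ref{decay}(a) and (\ref{weight}). Together with Theorem~\ref{A}(ii), this shows that $T_t$ has a nonzero periodic point in $L^{p,\infty}(S)$ exactly when $c\ge c_p$.

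\end{document}
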